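\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\SL{\mathrm{SL}}
\def\CB{\mathcal{B}}
\def\CE{\mathcal{E}}
\def\CO{\mathcal{O}}
\def\CP{\mathcal{P}}
\def\CQ{\mathcal{Q}}
\def\CU{\mathcal{U}}
\def\eps{\varepsilon}
\def\ol{\overline}
\def\one{\mathbf{1}}

\title[Large deviations for return times]
{Large deviations for return times for the diagonal action on the space of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the diagonal action on the space of unimodular lattices of prime dimension $d\ge3$, we compute the rate function for slow returns into a bounded set with negligible boundary; for $d=3$ we also compute it for fast returns. The two rates solve two different isoperimetric problems. This answers in higher rank the question studied for Axiom A diffeomorphisms by Leplaideur and Saussol, and relies on the measure rigidity theorem of Einsiedler, Katok and Lindenstrauss.
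\end{abstract}

\maketitle

\section{Introduction}

Let $T=(T^z)_{z\in\Z^k}$ be an ergodic action on a probability space $(X,\mu)$. Fix a convex body $K\subset\R^k$ of volume one containing the origin in its interior, which we call the \emph{window}. List the points $\mathbf z_1,\mathbf z_2,\dots$ of $\Z^k$ in the order in which the dilates $NK$ reach them, ties being broken arbitrarily. For a set $A$ of positive measure, the $n$th return time $r_A^n(x)$ is the $n$th index $l$ for which $T^{\mathbf z_l}x\in A$. By the ergodic theorem,
\[
\lim_{n\to\infty}\frac{r_A^n(x)}n=\frac1{\mu(A)}\quad\text{for $\mu$-a.e. }x.
\]
We ask how unlikely it is that $r_A^n/n$ stays away from this value. For the actions considered here the right speed is the diameter $n^{1/k}$ of the window, and not its volume. So we look for a \emph{rate function} $\Phi_A$ such that
\[
\lim_{n\to\infty}n^{-1/k}\log\mu\{r_A^n\ge nu\}=\Phi_A(u)\quad\text{for }u>\frac1{\mu(A)}
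\]
(slow returns), and
\[
\lim_{n\to\infty}n^{-1/k}\log\mu\{r_A^n\le nu\}=\Phi_A(u)\quad\text{for }0<u<\frac1{\mu(A)}
\]
(fast returns).

For a single Axiom A diffeomorphism, such a Large Deviations Principle was proved by Chazottes and Leplaideur \cite{CL} for cylinders of a Markov partition, and by Leplaideur and Saussol \cite{LS} for Borel sets with a small boundary. As for continuous observables \cite{Kifer,Young}, the rate function is then the Legendre transform of a cumulant generating function. We cannot follow this route when $k\ge2$. No Markov partition is available for the action, and the function $\Phi_A$ that we find is not concave.

Our result concerns the diagonal action on $\SL_d(\R)/\SL_d(\Z)$, which governs multiplicative Diophantine approximation. The central limit theorem is known for it \cite{BG}. For one diagonal element, Kim and Mor \cite{KimMor} obtained exponential upper bounds for deviations, and the sharp cost of escaping to infinity in a singular direction is known from \cite{Cheung,EK,KKLM}. For the whole group, Usuki \cite{Usuki} deduced from measure rigidity \cite{EKL} dimension bounds of square root type for the pairs having few solutions in Littlewood's problem. To our knowledge no rate function had been determined for the diagonal action in rank two or more.

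We show that a deviation has the same exponential cost as one \emph{droplet}: a convex region of times where the orbit is as atypical as it can be, while it equidistributes elsewhere. For slow returns the droplet is a simplex spent in the cusp. For fast returns it shadows a measure of zero entropy, and its shape is given by the Wulff construction of statistical mechanics \cite{DKS}. The main work is to exclude that many small droplets could share their cost and do better.

\section{Statements}

Throughout, $G$ is a closed connected subgroup of $\SL_d(\R)$, $\Gamma$ is a lattice in $G$, and $\mu$ is the Haar probability measure of $X=G/\Gamma$. We are given a continuous homomorphism $t\mapsto a_t$ from $\R^k$ to the positive diagonal matrices of $G$, and $T^zx=a_zx$ for $z\in\Z^k$. The letter $\chi$ denotes a non-zero weight of $\mathrm{Ad}(a_t)$ on the Lie algebra of $G$. Sums over $\chi$ are taken with multiplicity, so that $\sum_\chi\chi=0$. We assume that the weights span the dual of $\R^k$. For a non-empty compact set $S\subset\R^k$ we put
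\[
h_\chi(S)=\max_S\chi,\qquad M(S)=\sum_\chi h_\chi(S).
\]
The functional $M$ is non-negative and translation invariant. Lebesgue measure is written $|\cdot|$.

The \emph{space of lattices} is the case $G=\SL_d(\R)$, $\Gamma=\SL_d(\Z)$, $k=d-1$, with $a_t=\mathrm{diag}(e^{t_1},\dots,e^{t_d})$ and $\sum t_i=0$. The coordinates on $\R^k$ are $s_m=t_m-t_1$, $2\le m\le d$, and the weights are the roots $\chi_{ij}=t_i-t_j$. The simplex
\[
\Delta=\{t:\ t_i\le1/d\text{ for all }i\}
\]
has volume $d/k!$. Let $\theta_K\in(0,1]$ be the largest volume of a homothetic copy of $\Delta$ or of $-\Delta$ contained in $K$.

When $k=2$, the \emph{Wulff polygon} $W$ is the convex polygon whose edges have the weights as outer normal vectors, the length of an edge being the sum of the norms of the corresponding weights. It exists because $\sum\chi=0$. For lattices in $\R^3$ it is the hexagon $\{|t_i-t_j|\le1\}$, of area $3$. We set
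\[
I_K(\theta)=\min\{M(Q):\ Q\subset K\text{ compact and convex},\ |Q|\ge\theta\},\qquad0\le\theta\le1.
\]
By Minkowski's inequality, $I_K(\theta)=2\sqrt{|W|\theta}$ as long as $K$ contains a dilated translate of $W$ of area $\theta$. Lemma~\ref{lem-profile} describes minimizers for larger $\theta$.

We call $T$ \emph{rigid} if $\mu$ is ergodic and every other $T$-ergodic probability measure has zero entropy for all the maps $T^z$. For prime $d\ge3$, \cite[Theorem 1.3 and Corollary 1.4]{EKL} state that $\mu$ is the only ergodic probability measure of the $\R^k$-action on the space of lattices for which some element has positive entropy. It follows that $T$ is rigid. Indeed $\mu$ is $T$-ergodic by Moore's theorem. So if $\nu\ne\mu$ is $T$-ergodic, then $\int_{[0,1]^k}a_t\nu\,dt$ differs from $\mu$; it is ergodic for $\R^k$ and has the same entropies as $\nu$.

As in \cite{LS}, $\max(A)$ and $\min(A)$ are the supremum and the infimum of $\nu(A)$ over the $T$-invariant probability measures $\nu$ on $X$. Our result is the following.

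\begin{theorem*}
Let $X$ be the space of lattices of prime dimension $d\ge3$. Let $A\subset X$ be a relatively compact Borel set with $\mu(A)>0$ and $\mu(\partial A)=0$.
\begin{enumerate}
\item\label{slow} For every $u>1/\mu(A)$ such that $1-\frac1{u\mu(A)}<\theta_K$, the rate function exists and
\[
\Phi_A(u)=-\left(\frac{(d-1)!}{d}\Big(u-\frac1{\mu(A)}\Big)\right)^{1/(d-1)}.
\]
If $K$ is homothetic to $\Delta$ or to $-\Delta$, this covers all $u>1/\mu(A)$.
\item\label{fast} Assume that $d=3$ and $\max(\mathring A)=\max(\ol A)$. For $\frac1{\max(A)}<u<\frac1{\mu(A)}$, the rate function exists and
\[
\Phi_A(u)=-\sqrt u\;I_K\!\left(\frac{1/u-\mu(A)}{\max(A)-\mu(A)}\right).
\]
Near the average this equals $-\big(12\,\frac{1-u\mu(A)}{\max(A)-\mu(A)}\big)^{1/2}$. For $u<\frac1{\max(A)}$ we have $\Phi_A(u)=-\infty$.
\end{enumerate}
\end{theorem*}

Thus the set $A$ enters only through $\mu(A)$ and $\max(A)$, and near the average the window plays no role. We need no classification of the measures of zero entropy.

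The extra hypothesis in statement~\ref{fast} is weaker than the condition of \cite{LS} that $\partial A$ be null for all invariant measures. It holds if $\mathring A$ contains a compact orbit. By monotonicity it also holds for the balls about a given point, apart from countably many radii.

The simplex is the window which arises in the geometry of numbers.

\begin{example}\label{ex-boxes}
Let $d\ge3$ be prime and let $A$ be the set of lattices without non-zero point in $[-\eps,\eps]^d$. Take $\eps$ so small that $A$ contains a compact orbit, and put $p=\mu(A)$. Consider the boxes $a_{-z}[-\eps,\eps]^d$, $z\in\Z^k$, which lie in $[-\eps R,\eps R]^d$. Let $\pi_R(x)$ be the proportion of them which contain no non-zero point of the lattice $x$. For $0<\theta<1$, as $R\to\infty$,
\[
\mu\{\pi_R\le(1-\theta)p\}=R^{-d\,\theta^{1/(d-1)}+o(1)}.
\]
If $d=3$, then also
\[
\mu\{\pi_R\ge(1-\theta)p+\theta\}=
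\begin{cases}
R^{-9\sqrt{2\theta}+o(1)}&\text{if }\theta\le1/2,\\
R^{-18+9\sqrt{2(1-\theta)}+o(1)}&\text{if }\theta\ge1/2.
\end{cases}
\]
\end{example}

The computation is at the end of Section~\ref{sec-lower}. On a compact quotient there is no cusp, and the Wulff construction gives both tails.

\begin{proposition}\label{pro-compact}
Assume that $X$ is compact, $k=2$ and $T$ is rigid. Let $A$ be a Borel set with $\mu(A)>0$, $\mu(\partial A)=0$, $\max(\mathring A)=\max(\ol A)$ and $\min(\mathring A)=\min(\ol A)$. For $u\ne\frac1{\mu(A)}$ in $\big(\frac1{\max(A)},\frac1{\min(A)}\big)$ we have $\Phi_A(u)=-\sqrt u\,I_K(\theta)$, where $\theta\in(0,1)$ is defined by
\[
\frac1u=(1-\theta)\mu(A)+\theta\max(A)\quad\text{or}\quad\frac1u=(1-\theta)\mu(A)+\theta\min(A).
\]
Outside the closure of this interval, $\Phi_A(u)=-\infty$.
\end{proposition}

Rigidity is known for the diagonal action on irreducible compact quotients of $\SL_2(\R)\times\SL_2(\R)$ \cite{Lin}, and on the quotients of $\SL_3(\R)$ defined by cubic division algebras over $\mathbb Q$ \cite{EL}.

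We do not determine the exact rate for fast returns when $d>3$, nor for slow returns beyond $\theta_K$. In the latter range the formula of statement~\ref{slow} remains an upper bound.

\medskip
\textit{Outline of the proof of the theorem:} in Section~\ref{sec-thin} we bound the probability of a sequence of visits to certain thin sets by counting the records which the weights break along the visiting times. It then remains to find, in any large set of atypical times, a sequence with many records. Section~\ref{sec-cusp} does this in every dimension, with the constant of the simplex. Section~\ref{sec-wulff} does it in rank two with the constant of the Wulff polygon, when only zero entropy times are counted. In Section~\ref{sec-lower} we construct the droplets and conclude; rigidity is used only there.

\section{Large deviations for visits to thin sets}\label{sec-thin}

We first compute the volume of Bowen boxes. We then prove the basic correlation estimate, and show that a measure of zero entropy is almost carried by few thin sets.

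Let $\ol X$ be the one-point compactification of $X$, or $X$ itself if it is compact. The empirical measure $\CE_N(x)$ is the average of $\delta_{T^zx}$ over $z\in NK\cap\Z^k$; here $N$ is real. As $N\to\infty$, all accumulation points of such measures are invariant probability measures on $\ol X$. For an invariant probability measure $\nu$ on $\ol X$, put $\theta_\infty(\nu)=\nu(\{\infty\})$. Let $\theta_0(\nu)$ be the total weight of its ergodic components which live on $X$ and have zero entropy for all $T^z$.

Constants denoted by $C$, with or without an index, never depend on the parameters $\eps,r,L,H,N$ introduced below. Integer parts of vectors are taken coordinatewise.

\subsection{Bowen boxes}

We use the supremum norm on vectors and the associated operator norm. Let $\mu_G$ be the Haar measure of $G$ which induces $\mu$, and put
\[
\CB_S(r)=\{g\in G:\ \|a_tga_{-t}-1\|<r\text{ for all }t\in S\},\qquad\CB_0=\CB_{\{0\}}.
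\]
For $r\le1/10$ we have $\CB_S(r)^{\pm1}\CB_S(r)^{\pm1}\subset\CB_S(3r)$. The first part of the next lemma is the computation behind the slow entropy formula of \cite{KKRH}.

\begin{lemma}\label{lem-box}
There are $r_0>0$ and $C$ such that, for all non-empty compact sets $S\subset S'$:

(i) $C^{-1}\le\mu_G(\CB_S(r))\,r^{-\dim G}e^{M(S)}\le C$ for $r\le3r_0$;

(ii) for $r\le r_0$, $\CB_S(2r)$ is covered by $Ce^{M(S')-M(S)}$ right translates of $\CB_{S'}(r/6)$.
\end{lemma}

\begin{proof}
As $G$ is unimodular, a conjugation reduces (i) to the case $0\in S$. The logarithm commutes with conjugation. Hence $\log\CB_S(r)$ lies between two boxes of the Lie algebra whose sides are of order $re^{-h_\chi(S)}$ in the weight space of $\chi$, and of order $r$ in the zero weight space. This gives (i).

For (ii), take a maximal family of points $g\in\CB_S(2r)$ such that the sets $\CB_{S'}(r/18)g$ are disjoint. These sets lie in $\CB_S(3r)$, so (i) bounds their number. By maximality the sets $\CB_{S'}(r/6)g$ cover $\CB_S(2r)$.
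\end{proof}

\subsection{Records and correlations}

Fix $r\le r_0$ and a large multiple $L$ of $4$. A \emph{thin set} is a measurable set $U\subset X$, given with finite sets $\Lambda^-\subset\Lambda^+\subset\R^k$ containing $0$, such that
\[
x\in U,\quad gx\in U,\quad g\in\CB_{\Lambda^-}(r)\quad\Longrightarrow\quad g\in\CB_{\Lambda^+}(2r).
\]
A weight $\chi$ is a \emph{direction} of $U$ if $h_\chi(\Lambda^+)\ge L$.

Consider points $z_1,\dots,z_J\in\Z^k$ and thin sets $(U_j,\Lambda_j^\pm)$. A real number $y$ is a \emph{$\chi$-record} if there is an index $j$ such that $\chi$ is a direction of $U_j$ and
\[
\chi(z_j)\ge y-L/2,\qquad h_\chi(z_l+\Lambda_l^-)<y+L/2\quad\text{for all }l\le j.
\]
The \emph{gain} of the sequence is $R=\sum_\chi|\{\chi\text{-records}\}|$.

\begin{lemma}\label{lem-corr}
We have $\mu\big(\bigcap_{j\le J}T^{-z_j}U_j\big)\le C^Je^{-R}$.
\end{lemma}

\begin{proof}
Put $S_0^+=\{z_1\}$ and $S_j^\pm=S_{j-1}^+\cup(z_j+\Lambda_j^\pm)$. Fix $x\in X$ and let
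\[
Y_j=\{g\in\CB_{S_0^+}(2r):\ a_{z_l}gx\in U_l\text{ for }1\le l\le j\}.
\]
Suppose that $Y_{j-1}$ is covered by $n_{j-1}$ right translates of $\CB_{S_{j-1}^+}(2r)$; we may take $n_0=1$. Cover each of them by right translates of $\CB_{S_j^-}(r/6)$. If $g,g'\in Y_j$ lie in the same translate, then $h=g'g^{-1}\in\CB_{S_j^-}(r)$, and $a_{z_j}ha_{-z_j}$ maps a point of $U_j$ to a point of $U_j$. Thinness gives $h\in\CB_{S_j^+}(2r)$. By Lemma~\ref{lem-box} we can therefore take $n_j\le Ce^{M(S_j^-)-M(S_{j-1}^+)}n_{j-1}$. Since $M(S_0^+)=0$, we obtain
\[
\frac{\mu_G(Y_J)}{\mu_G(Y_0)}\le C^J\exp\Big(-\sum_{j=1}^J\big(M(S_j^+)-M(S_j^-)\big)\Big).
\]
The integral of the left-hand side over $x$ is the measure to be bounded.

It remains to compare the sum with $R$. For each $\chi$, the interval $(\chi(z_1),h_\chi(S_J^+)]$ is partitioned into the intervals
\[
(h_\chi(S_{l-1}^+),h_\chi(S_l^-)]\quad\text{and}\quad(h_\chi(S_l^-),h_\chi(S_l^+)],\qquad1\le l\le J.
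\]
Let $y$ be a $\chi$-record with index $j$. Then $\chi(z_1)<y+L/2\le h_\chi(S_j^+)$, so $y+L/2$ lies in one of these intervals with $l\le j$. A non-empty interval of the first kind ends at $h_\chi(z_l+\Lambda_l^-)<y+L/2$. So $y+L/2$ lies in an interval of the second kind, and the sum is at least $R$.
\end{proof}

The useful times $z_j$ will depend on $x$, and there are too many choices for a union bound. We shall only specify a set of which they occupy a fixed proportion.

A \emph{plan} is a sequence $(\Sigma_1,\dots,\Sigma_J)$ of finite non-empty subsets of $\Z^k$. Let $\CU$ be a family of thin sets. A point $x$ \emph{follows} the plan with density $\eta$ and gain $R$ if, for a proportion at least $\eta^J$ of the sequences $(z_j)\in\prod\Sigma_j$, there are $U_j\in\CU$ with $T^{z_j}x\in U_j$ and with gain at least $R$.

\begin{proposition}\label{pro-plans}
Fix $C_0,c,\eps>0$, $\eta\in(0,1)$, $r$ and $L$. Suppose that for each large $N$ we are given at most $e^{2\eps L}$ thin sets, and at most $\exp(C_0N\log L/L)$ plans of length at most $C_0N/L$. Let $F_N$ be the set of points which follow one of these plans with density $\eta$ and gain $cN$. Then
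\[
\limsup_{N\to\infty}\frac1N\log\mu(F_N)\le-c+2C_0\eps+\frac{C_0}L\log\frac{CL}\eta.
\]
\end{proposition}

\begin{proof}
Fix a plan. Sum Lemma~\ref{lem-corr} over the choices of the sets $U_j$, average over $(z_j)$, and apply Markov's inequality. This shows that the points which follow the plan have measure at most $(Ce^{2\eps L}/\eta)^Je^{-cN}$. Now sum over the plans.
\end{proof}

Our plans will be described by $O(N/L)$ integers whose absolute values have sum $O(N)$. By the usual bound on binomial coefficients, there are at most $\exp(O(N\log L/L))$ such descriptions.

\subsection{Measures of zero entropy}

\begin{lemma}\label{lem-zero}
Let $\nu$ be an invariant probability measure on $\ol X$ and let $\eps>0$. There is $r\le r_0$ with the following property. For every large $L$ there are at most $e^{\eps L}$ open thin sets, with $\Lambda^-=\{0\}$ and with all the weights as directions, whose union $U$ satisfies $\nu(U)>\theta_0(\nu)-\eps$.
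\end{lemma}

\begin{proof}
We may assume $\theta_0(\nu)>0$. Let $\nu_0$ be the normalized zero entropy part of $\nu$. Entropy is the average of the entropies of the components, so $\nu_0$ has zero entropy for each $T^z$.

Take a small $\kappa>0$ and a compact set $X_0$ with $\nu_0(X_0)>1-\kappa^2$. Let $C_1\ge2$ bound the norm of the conjugation by $a_z$ for $\|z\|\le1$. Choose $r$ such that $g\mapsto gx$ is injective on $\CB_0(C_1r)$ for all $x\in\CB_0(r_0)X_0$. Call $Y\subset X$ an \emph{$S$-cluster} if $y\in\CB_S(r)x$ for all $x,y\in Y$. Let $\CP$ be a finite partition consisting of $X\setminus X_0$ and of $\{0\}$-clusters.

Let $\Lambda\subset\Z^k$ be a cross made of $k$ symmetric segments of the coordinate axes, with $h_\chi(\Lambda)\ge L$ for all $\chi$ and $\#\Lambda\le CL$. The partition $\bigvee_{z\in\Lambda}T^{-z}\CP$ has $\nu_0$-entropy $o(L)$. Keep the atoms $Y\subset X_0$ with $\nu_0(Y)\ge e^{-\eps L/2}$ such that $T^zY\subset X\setminus X_0$ for at most $\kappa\#\Lambda$ points $z\in\Lambda$. By Markov's inequality they have total measure at least $1-\kappa-\kappa^2-o(1)$.

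We split each of them into $\Lambda$-clusters. Start from $S=\{0\}$ and add the points $z$ of $\Lambda$ one at a time, each next to a point of $S$. Let $Y$ be an $S$-cluster in our atom. If $T^zY\subset X_0$, then $Y$ is already an $S\cup\{z\}$-cluster. Indeed, when $y=gx$ with $x,y\in Y$ and $g\in\CB_S(r)$, we have $a_zga_{-z}\in\CB_0(C_1r)$, and injectivity forces $a_zga_{-z}\in\CB_0(r)$. Otherwise Lemma~\ref{lem-box} splits $Y$ into at most $C$ such clusters, with $C$ independent of $\kappa$. In total we get at most $e^{\eps L/2}C^{\kappa\#\Lambda}\le e^{\eps L}$ clusters, if $\kappa$ is small.

Finally replace each $\Lambda$-cluster $Y$ by the open set $\CB_\Lambda(r/10)Y$. Any two of its points differ by an element of $\CB_\Lambda(2r)$. By injectivity it is thin, with $\Lambda^+=\Lambda$.
\end{proof}

\section{Upper bound in the case of escape of mass}\label{sec-cusp}

In this section $X$ is the space of lattices, of any dimension $d\ge2$. Our goal is the following estimate.

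\begin{proposition}\label{pro-cusp}
Let $\nu$ be an invariant probability measure on $\ol X$, let $\theta=\theta_0(\nu)+\theta_\infty(\nu)$, and let $0<c<(k!\,\theta/d)^{1/k}$. Then $\nu$ has a neighborhood $\CO$ such that $\limsup\frac1N\log\mu\{\CE_N\in\CO\}\le-c$.
\end{proposition}

Write $\lambda(x)$ for the length of a shortest non-zero vector of $x$. By Mahler's criterion, $x\to\infty$ if and only if $\lambda(x)\to0$. For small $\delta$ we have \cite[Proposition 7.1]{KM99}
\begin{equation}\label{eq-siegel}
C^{-1}\delta^d\le\mu\{\lambda\le\delta\}\le C\delta^d.
\end{equation}

\subsection{Leading sublattices}

We use one height function for each subgroup $\SL_m(\R)$, $2\le m\le d$. These are variants of the functions of Eskin, Margulis and Mozes \cite{EMM}, with weights as in \cite{BQ,KKLM}.

Let $H$ be a large parameter. Let $\omega_m\in\R^k$ be given by $t_b=-1/m$ for $b<m$, $t_m=1-1/m$, and $t_a=0$ for $a>m$. For $I\subset\{1,\dots,d\}$ put $n_I=\#(I\cap[1,m])$. We call $I$ \emph{mixed} if $0<n_I<m$. We put $\kappa_I=1-n_I/m$ if $I$ is mixed, and $\kappa_I=0$ otherwise.

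Let $V$ be a primitive sublattice of rank $j$ of a lattice $y$, with Pl\"ucker coordinates $v=(v_I)_{\#I=j}$. For $\tau\ge0$ set
\[
p_I(V)=\log|v_I|+Hj(d-j),\qquad q_\tau(V)=\max_I\big(p_I(V)+\tau\kappa_I\big).
\]
Thus $q_\tau$ is non-decreasing in $\tau$, and vanishes in ranks $0$ and $d$. We call $V$ \emph{unstable} if $q_0(V)<0$; this does not depend on $m$. A lattice has finitely many unstable sublattices, and has one as soon as $\lambda(y)$ is small enough. Define
\[
\tau_m(y)=\max_{V\text{ unstable}}\ \min_{I\text{ mixed}}\frac{-p_I(V)}{\kappa_I}\in(0,+\infty],
\]
and $\tau_m(y)=0$ if there is no unstable sublattice. An unstable $V$ which realizes the maximum is called \emph{$m$-leading}. If $\tau=\tau_m(y)$ is finite, then $q_\tau\ge0$ on all primitive sublattices of $y$, with equality for the leading ones.

\begin{lemma}\label{lem-unique}
Let $H$ be large in terms of $d$. Let $V,V'\subset y$ have the same rank, with $V$ being $m$-leading in $y$ and $gV'$ being $m$-leading in $gy$. Assume that $\tau_m(y)$ and $\tau_m(gy)$ are finite, and that $g$ changes $q_\tau$ by at most $H$, where $\tau$ is the smaller of the two. Then $V=V'$.
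\end{lemma}

\begin{proof}
Put $\|v\|_\tau=\max_Ie^{\tau\kappa_I}|v_I|$. Under $\mathrm{SO}(m)$, the space $\bigwedge^j\R^d$ splits according to $I\setminus[1,m]$ into copies of the spaces $\bigwedge^{n}\R^m$. On such a copy the largest eigenvalue of $a_{\tau\omega_m}$ is $e^{\tau\kappa_I}$. Hence $\|a_{\tau\omega_m}hv\|\le C\|v\|_\tau$ for $h\in\mathrm{SO}(m)$.

Conversely, given two multivectors $v$, there is one $h$ such that $\|a_{\tau\omega_m}hv\|\ge C^{-1}\|v\|_\tau$ for both. Indeed, for a unit vector $w\in\bigwedge^n\R^m$, a fixed coordinate of $hw$ is a non-zero analytic function on the connected group $\mathrm{SO}(m)$. A product of two such functions is non-zero, and its maximum modulus is bounded below by compactness. Apply this to the components which realize $\|v\|_\tau$, and to most expanded coordinates.

Suppose that $V\ne V'$. Let $V_-=V\cap V'$ and let $V_+$ be the saturation of $V+V'$; their ranks are $j\mp l$ with $l\ge1$. Choose $h$ as above for $V_-$ and $V_+$. In the lattice $a_{\tau\omega_m}hy$, the product of the Euclidean covolumes of the images of $V_\pm$ is at most that of the images of $V$ and $V'$. Therefore
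\[
q_\tau(V_-)+q_\tau(V_+)\le q_\tau(V)+q_\tau(V')+C-2Hl^2.
\]
By symmetry we may assume $\tau=\tau_m(y)$. Then the left-hand side is non-negative, $q_\tau(V)=0$, and $q_\tau(V')\le q_\tau(gV')+H\le H$. This is impossible for $H>C$.
\end{proof}

\begin{lemma}\label{lem-height}
For every $c>0$ there is $C_2$ such that, for every $C$ and all large $N$, the set of $x$ with $\tau_m(a_tx)>C_2N$ for some $m$ and some $\|t\|\le CN$ has measure at most $e^{-cN}$.
\end{lemma}

\begin{proof}
Suppose $\tau_m(y)>\tau$. The Pl\"ucker coordinates of a leading sublattice, of rank $j$, are at most $1$ in modulus, and the mixed ones are at most $e^{-\tau/d}$. The others form two families, according as $n_I=m$ or $n_I=0$. If $n_I=m$ and $n_{I'}=0$, the Pl\"ucker relation
\[
v_Iv_{I'}=\sum_{a\in I'\setminus I}\pm\,v_{I\cup\{a\}\setminus\{1\}}\,v_{I'\cup\{1\}\setminus\{a\}}
\]
gives $|v_Iv_{I'}|\le de^{-\tau/d}$. So one of the two families is bounded by $\sqrt d\,e^{-\tau/(2d)}$.

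Let $\zeta$ have entries $\one_{[1,m]}(i)-m/d$. Its weight on $v_I$ is $n_I-jm/d$. This is at most $d$ in modulus, at least $1/d$ if $n_I=m$, and at most $-1/d$ if $n_I=0$. Hence for one of the two times $t'=\pm\tau\zeta/(4d^2)$ we have $\|a_{t'}v\|\le Ce^{-\tau/(4d^3)}$. By Minkowski's theorem, $\lambda(a_{t'}y)\le Ce^{-\tau/(4d^4)}$. Take $\tau=C_2N$, round the time to $\Z^k$, and sum \eqref{eq-siegel} over $O(N^k)$ times.
\end{proof}

\subsection{Thin sets in the cusp}

Let $\beta=re^{-L}/C_3$, with $C_3$ large. Let $I$ be mixed, with $m\notin I$. We define $U(m,I)$ as the set of lattices $a_{-\vartheta}y$, $\vartheta\in[0,1]^k$, where $0<\tau_m(y)\le C_2N$ and some $m$-leading sublattice of $y$ of rank $\#I$ satisfies
\begin{equation}\label{eq-dominant}
|v_I|\ge e^{-C_2N}\|v\|,\qquad|v_{I'}|\le\beta|v_I|\ \text{ if }I'\ne I\text{ and }I'\setminus[1,m]=I\setminus[1,m].
\end{equation}
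This set is analytic, hence measurable. Let $\Lambda^-$ consist of $0$ and of the points at distance $2C_2N$ from $0$ on the axes of $s_{m+1},\dots,s_d$. Put $I_0=I\cap[1,m]$ and $\Lambda^+=\Lambda^-\cup\{\zeta\}$, where $\zeta$ has entries $-L\one_{I_0}(i)$ up to a common constant.

\begin{lemma}\label{lem-cuspthin}
For large $H$ and $N$, $(U(m,I),\Lambda^\pm)$ is thin, and the roots $\chi_{mb}$ with $b\in I_0$ are among its directions.
\end{lemma}

\begin{proof}
Let $x=a_{-\vartheta}y$ and $gx=a_{-\vartheta'}y'$ be as in the definition, with $g\in\CB_{\Lambda^-}(r)$. The off-diagonal entries of $g$ in the rows and columns of index greater than $m$ are at most $e^{-2C_2N}$. Put $g_1=a_{\vartheta'}ga_{-\vartheta}$, so that $y'=g_1y$. The matrices $g_1^{\pm1}$ are bounded, and are within $Ce^{-2C_2N}$ of block diagonal matrices with blocks of sizes $m,1,\dots,1$. So $g_1$ changes $q_\tau$ by a bounded amount for $\tau\le C_2N$. By Lemma~\ref{lem-unique}, both $v$ and $g_1v$ satisfy \eqref{eq-dominant}.

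For $I'$ as in \eqref{eq-dominant} we have $|(g_1v)_{I'}|\le\beta|(g_1v)_I|\le C\beta|v_I|$, and also
\[
(g_1v)_{I'}=\det(g_1)_{I',I}\;v_I+O\big((\beta+e^{-C_2N})|v_I|\big).
\]
So the minors $\det(g_1)_{I',I}$ and $\det g_{I',I}$ are $O(\beta)$ for large $N$. By the block form of $g$, the same holds for $\det g_{I_0',I_0}$ whenever $I_0'\subset[1,m]$ is obtained from $I_0$ by changing one element. By Cramer's rule, the matrix $g_{[1,m]\setminus I_0,I_0}\,(g_{I_0,I_0})^{-1}$ is $O(\beta)$.

Thus $g_{ab}=O(\beta)$ for all $a\notin I_0$ and $b\in I_0$. These are the only entries expanded by conjugation by $a_\zeta$, and they are multiplied by $e^L$. Hence $g\in\CB_{\Lambda^+}(2r)$ if $C_3$ is large. Finally $\chi_{mb}(\zeta)=L$ for $b\in I_0$.
\end{proof}

\subsection{Construction of a plan}

\begin{proof}[Proof of Proposition~\ref{pro-cusp}]
Fix $c'$ with $c<c'<(k!\,\theta/d)^{1/k}$, and $C_2$ from Lemma~\ref{lem-height}. We choose, in this order, small numbers $\eta$ and $\eps$, the radius $r$ of Lemma~\ref{lem-zero}, and large numbers $L$ and $H$; then $N\to\infty$.

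Let $U$ be given by Lemma~\ref{lem-zero}. Let $\CU_m$ consist of the thin sets of that lemma and of the sets $U(m,I)$. The union $\CU$ of these families has at most $e^{2\eps L}$ members. Choose $\delta>0$ such that $\lambda(y)<\delta$ implies that all $a_\vartheta y$, $\vartheta\in[0,1]^k$, have an unstable sublattice. Let $\CO$ be the set of measures which give mass greater than $\theta-\eps$ to the open set $U\cup\{\lambda<\delta\}\cup\{\infty\}$.

For $2\le m\le d+1$, consider the cubes $\CQ_m=[-m\lceil C_4N\rceil,m\lceil C_4N\rceil)^k$, where $C_4\ge C_2$ and $NK\subset\CQ_2$. Put $\CQ=\CQ_{d+1}$. Let $\CE_N(x)\in\CO$. By Lemma~\ref{lem-height} we may assume that $\tau_m(t):=\tau_m(a_tx)\le C_2N$ on $\CQ$ for all $m$. Let $\Omega$ be the set of $t$ for which $a_tx$ has an unstable sublattice, and let
\[
D=\Omega\cup\{t:\ T^{\lfloor t\rfloor}x\in U\}.
\]
Then $|D\cap\CQ_2|\ge(\theta-2\eps)N^k$. Let $E_m(t)$ be the set of $b<m$ such that $T^{\lfloor t\rfloor}x$ belongs to a member of $\CU_m$ having $\chi_{mb}$ as a direction.

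\emph{Step 1: a pointwise inequality.} Call $t\in\CQ$ \emph{irregular} if, for some $m$, an $m$-leading sublattice of $a_tx$ has two non-zero Pl\"ucker coordinates whose ratio has modulus in $[\beta,1/\beta]$. On a cube of side $H/C$, Lemma~\ref{lem-unique} shows that for each $m$ and each rank at most one sublattice of $x$ can become leading. The irregular points of the cube therefore lie in a bounded number of slabs of width $C\log(1/\beta)$. We take $H$ so large that the irregular points have volume at most $\eta N^k$.

Let a dot denote the derivative in the direction $\omega_m$. Along a line in this direction, $p_I$ is constant if $I$ is not mixed. If $I$ is mixed, $-p_I/\kappa_I$ is affine, with slope $-1$ if $m\in I$ and $n_I/(m-n_I)$ if $m\notin I$. In particular a sublattice can only become unstable, or cease to be so, when $\min(-p_I/\kappa_I)$ vanishes. Hence $\tau_m$ is continuous and piecewise affine on the line, and $1+\dot\tau_m\le m$. We claim that at almost every regular point
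\begin{equation}\label{eq-pointwise}
\one_D\cdot\#E_m\ge\frac{m-1}m\,(\one_D+\dot\tau_m).
\end{equation}

Outside $\Omega$ we have $\dot\tau_m=0$ almost everywhere, and $\#E_m=m-1$ on $D\setminus\Omega$. At almost every point of $\Omega$, $\dot\tau_m$ is the slope of $-p_I(V)/\kappa_I$ for a leading $V$ and a minimizing $I$. If $m\in I$, the right-hand side of \eqref{eq-pointwise} vanishes. Suppose $m\notin I$. Then $|v_I|\ge e^{-\tau_m}\|v\|$ since $V$ is unstable, and $|v_I|$ is the largest of the coordinates with the same value of $n_I$. By regularity \eqref{eq-dominant} holds, so $T^{\lfloor t\rfloor}x\in U(m,I)$. Lemma~\ref{lem-cuspthin} gives
\[
\#E_m\ge n_I\ge\frac{m-1}{m-n_I}=\frac{m-1}m(1+\dot\tau_m),
\]
which proves the claim.

\emph{Step 2: integration.} Consider a line in the direction $\omega_m$ and its intersection with $\CQ_m$. Extend this segment backwards until $\tau_m$ vanishes or the parameter has decreased by $C_2N$. The extended segment $\sigma$ lies in $\CQ_{m+1}$. The added part lies in $\Omega$, and its length is at least the initial value of $\tau_m$. Therefore
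\begin{equation}\label{eq-line}
\int_\sigma(\one_D+\dot\tau_m)\ge\int_{\sigma\cap\CQ_m}\one_D.
\end{equation}

The \emph{$m$-slice} of $t\in\CQ$ is the set of points of $\CQ$ with the same coordinates $s_2,\dots,s_m$; the $d$-slice is a point. Call $b<m$ \emph{frequent} in this slice if $b\in E_m$ on a proportion at least $\eta$ of it. Let $f_m(s_2,\dots,s_m)$ be the number of frequent indices. Then $\int_\CQ(\#E_m-f_m)_+\le d\eta|\CQ|$.

The bounded function $f_2\cdots f_{m-1}$ is constant in the direction $\omega_m$. Multiply \eqref{eq-pointwise} by it, use \eqref{eq-line} and integrate over the lines. We get, with $C$ independent of $\eta$,
\[
\int_{D\cap\CQ_{m+1}}f_2\cdots f_m\ge\frac{m-1}m\int_{D\cap\CQ_m}f_2\cdots f_{m-1}-C\eta N^k.
\]
The product of the factors $(m-1)/m$ is $1/d$. So, for small $\eta$ and $\eps$,
\begin{equation}\label{eq-product}
\int_\CQ f_2\cdots f_d\ge\Big(\frac{\theta-2\eps}d-C\eta\Big)N^k>\frac{(c'N)^k}{k!}.
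\end{equation}

\emph{Step 3: the plan.} We use a triangular change of variables in the manner of Knothe \cite{Knothe}. Extend $f_m$ by zero outside $\CQ$ and put
\[
G_m(s)=\int_{s_m}^\infty f_m(s_2,\dots,s_{m-1},\xi)\,d\xi.
\]
When $s_2,\dots,s_{m-1}$ are fixed, $G_m$ sends $f_m\,ds_m$ to the Lebesgue measure of an interval of $[0,\infty)$. Suppose that $\sum G_m<c'N$ on $\CQ$. Integrating successively in $s_d,\dots,s_2$, we would bound the integral in \eqref{eq-product} by the volume $(c'N)^k/k!$ of a simplex. So $\sum G_m\ge c'N$ at some point, and then also at its integer part $z^0$, since the functions $f_m$ are constant on unit cubes.

The plan has stages $m=d,d-1,\dots,2$, in this order. At stage $m$ we consider the $m$-slices with $s_l=z_l^0$ for $l<m$ and with integer level $s_m\ge z_m^0$. Group the levels in blocks of $L/4$ consecutive integers. For each block and each $b<m$ which is frequent at some level of the block, choose one such level. The terms of the stage are the sets of integer points of the chosen slices, listed by increasing level.

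In the term attached to $b$, a proportion at least $\eta$ of the points $z$ satisfy $b\in E_m(z)$. Choose such a point in every term, with a corresponding member of $\CU_m$. Up to the end of stage $m$, the sets $\Lambda^-$ do not affect the coordinates $s_2,\dots,s_m$. The points of the earlier stages agree with $z^0$ in these coordinates. So the value of $\chi_{mb}$ at a point of stage $m$ is at least all its values on the current and earlier sets $z_l+\Lambda_l^-$. Each chosen pair of a block and an index $b$ therefore gives an interval of $\chi_{mb}$-records of length $L/4$, and distinct blocks give disjoint intervals.

The gain is thus at least $\sum G_m(z^0)\ge c'N$. The plan has $O(N/L)$ terms, and is described by $z^0$, the lengths of the stages and the increments of the levels. Proposition~\ref{pro-plans} concludes, for $\eps$ small and $L$ large.
\end{proof}

\section{Upper bound in the case of zero entropy in rank two}\label{sec-wulff}

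In this section $k=2$ and $X$ is general. When only the zero entropy part is counted, all the weights are directions, and this improves the constant.

\begin{proposition}\label{pro-wulff}
Let $\nu$ be an invariant probability measure on $\ol X$ and let $0<c<I_K(\theta_0(\nu))$. Then $\nu$ has a neighborhood $\CO$ such that $\limsup\frac1N\log\mu\{\CE_N\in\CO\}\le-c$.
\end{proposition}

The proof adapts to records the classical method of inner parallel bodies; see \cite{Schneider} for it and for mixed areas.

\subsection{The isoperimetric profile}

The functional $M$ is twice the mixed area with $W$. So it is additive for Minkowski sums, $M(W)=2|W|$, and $|Z+\rho W|=|Z|+\rho M(Z)+\rho^2|W|$ for convex $Z$.

Put $P\ominus\rho W=\{t:t+\rho W\subset P\}$ and assume that $0\in W$. For a Borel subset $E$ of the boundary of a convex polygon $P$, let $\ell(E)$ be its length weighted by $h_W(\mathbf n)=\max_W\langle\cdot,\mathbf n\rangle$, where $\mathbf n$ is the outer unit normal. Then $\ell(\partial P)=M(P)$. As $s$ grows, each side of $P\ominus sW$ moves inwards with speed $h_W(\mathbf n)$. Hence, for every Borel set $D$,
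\begin{equation}\label{eq-erosion}
|D\cap P|=|D\cap(P\ominus\rho W)|+\int_0^\rho\ell\big(D\cap\partial(P\ominus sW)\big)\,ds,
\end{equation}
where the integrand is taken to be zero when $P\ominus sW$ has empty interior.

\begin{lemma}\label{lem-profile}
(i) The function $I_K$ is continuous and strictly increasing.

(ii) If $0<c<I_K(\theta)$, then either $c^2/(4|W|)<\theta$, or there is $\rho\in[0,c/(2|W|)]$ such that $|K\ominus\rho W|+\rho c-\rho^2|W|<\theta$.

(iii) If $Q=(K\ominus\rho W)+\rho W$ is not empty, then $I_K(|Q|)=M(Q)$.
\end{lemma}

\begin{proof}
(i) By Blaschke's selection theorem the minimum is attained and $I_K$ is lower semicontinuous. By the Brunn--Minkowski inequality $I_K$ is a convex function of $\sqrt\theta$, so it is continuous. It is positive for $\theta>0$, and shrinking a minimizer gives $I_K(\alpha^2\theta)\le\alpha I_K(\theta)$ for $0\le\alpha<1$.

(ii) Let $\rho_0$ be the largest $\rho$ with $K\ominus\rho W\ne\emptyset$. If $c\le2\rho_0|W|$, then $K$ contains a dilated translate $Q$ of $W$ with $M(Q)=c$. Its area $c^2/(4|W|)$ must be less than $\theta$.

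Otherwise consider the following continuous family of bodies $Q=Z+\rho W\subset K$. First $\rho=\rho_0$, and $Z$ grows from a point to $K\ominus\rho_0W$, which has zero area. Then $Z=K\ominus\rho W$, and $\rho$ decreases to $0$. The family ends at $K$, and $c<M(K)$, so one member has $M(Q)=c$. For it, $2\rho|W|\le c$ and
\[
\theta>|Q|=|K\ominus\rho W|+\rho c-\rho^2|W|.
\]

(iii) Put $c=M(Q)$. If $P\subset K$ is a convex polygon with $M(P)\le c$, then $M(P\ominus sW)\le c-2s|W|$ whenever this body is not empty. So \eqref{eq-erosion} gives $|P|\le|K\ominus\rho W|+\rho c-\rho^2|W|=|Q|$. By approximation the same holds for all convex $P\subset K$. The claim follows from (i) if $|Q|<1$, and it is clear if $Q=K$.
\end{proof}

\subsection{Records along a convex curve}

Choose a horizontal direction which is parallel to no side of $W$. Translate $W$ so that its highest and lowest vertices $w_\pm$ satisfy $w_++w_-=0$.

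\begin{lemma}\label{lem-sweep}
Let $P$ be a convex polygon with non-empty interior, of diameter $O(N)$, with a bounded number of sides, none of them horizontal. Let $E\subset\partial P$ be a Borel set. There is a sequence of $O(N/L)$ points of $E$, monotone in height, and there are Borel sets $Y_\chi\subset\chi(P)$ with $\sum_\chi|Y_\chi|\ge\ell(E)$, having the following property. For each $y\in Y_\chi$, some point $t$ of the sequence satisfies $|\chi(t)-y|\le L/4$ and $\chi(t')\le\chi(t)$ for all earlier points $t'$.
\end{lemma}

\begin{proof}
Cut the sides of $P$ into $O(N/L)$ open segments on which every weight varies by at most $L/4$. Choose a point of $E$ in each segment which meets $E$. We compare the upward and the downward orderings of these points.

Identify the weights with vectors; each points to the right or to the left. Let $\chi$ point to the right, and let $t$ be interior to a right side of $P$, with upward unit tangent $v$. The part of $P$ below $t$ lies in the cone with vertex $t$ spanned by $-v$ and by the leftward horizontal vector. So if $\chi(v)>0$, then $t$ maximizes $\chi$ on that part. For the upward ordering we may therefore take $Y_\chi$ to be the image under $\chi$ of the points of $E$ in the right segments with $\chi(v)>0$. These segments lie on an arc on which $\chi$ is injective. For the downward ordering we use the right segments with $\chi(v)<0$. Weights pointing to the left are treated in the same way on the left sides.

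Adding $\sum_\chi|Y_\chi|$ for the two orderings, we obtain the integral over $E$, for arc length, of $\sum|\chi(v)|$. Here the sum is over the weights which point to the same side as the normal $\mathbf n$. The edges of $W$ are the weights turned by a right angle. So this sum is the total variation of $\langle\cdot,\mathbf n\rangle$ along the half of $\partial W$ which joins $w_-$ to $w_+$ on that side. There the function rises to $h_W(\mathbf n)$ and then falls, and its variation is
\[
2h_W(\mathbf n)-\langle w_++w_-,\mathbf n\rangle=2h_W(\mathbf n).
\]
The total is $2\ell(E)$, so one of the two orderings is suitable.
\end{proof}

\subsection{Construction of a plan}

\begin{proof}[Proof of Proposition~\ref{pro-wulff}]
Put $\theta=\theta_0(\nu)$ and fix $c'\in(c,I_K(\theta))$. Apply Lemma~\ref{lem-profile}(ii) to $c'$. In the first alternative we put $\rho=c'/(2|W|)$ and let $K'$ be any convex polygon containing $K$. In the second we take $K'$ so close to $K$ that the strict inequality persists for $K'$. Choose the horizontal direction parallel to no side of $K'$ or $W$. Then choose $\eta,\eps,r,L$ in this order, as before.

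Let $\CU$ and $U$ be given by Lemma~\ref{lem-zero}, and let $\CO$ be the set of measures which give mass greater than $\theta-\eps$ to $U$. If $\CE_N(x)\in\CO$ and $N$ is large, the set
\[
D=\{t\in NK':\ T^{\lfloor t\rfloor}x\in U\}
\]
has area at least $(\theta-2\eps)N^2$.

The \emph{$\chi$-cap} of a convex polygon $P$ is $\{t\in P:\chi(t)>h_\chi(P)-1\}$. To \emph{trim} $P$ is to remove a cap which meets $D$ in area less than $\eta N$, and to repeat this until there is no such cap or nothing is left. Let $\delta=L/(4\max_\chi h_\chi(W))$. Let $P_0$ be obtained by trimming $NK'$, and $P_{j+1}$ by trimming $P_j\ominus\delta W$. Then $P_j\subset NK'\ominus j\delta W$, and
\begin{equation}\label{eq-drop}
h_\chi(P_{j+1})\le h_\chi(P_j)-\delta h_\chi(W)
\end{equation}
as long as $P_{j+1}\ne\emptyset$. In particular only $O(N/L)$ of the $P_j$ are non-empty. Removing a cap lowers $M$ by at least $1$ or empties the polygon. So all the trimmings together remove an area at most $\eta N(NM(K')+1)$ from $D$.

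We claim that, for some $j$ and some $s\in[0,\delta]$, the polygon $P=P_j\ominus sW$ has non-empty interior and
\begin{equation}\label{eq-shell}
\ell(D\cap\partial P)+2j\delta|W|\ge c'N.
\end{equation}
Suppose not, and put $j_*=\lceil\rho N/\delta\rceil$. By \eqref{eq-erosion},
\begin{align*}
|D|&\le C\eta N^2+|P_{j_*}|+\sum_{j<j_*}\delta\,(c'N-2j\delta|W|)\\
&\le C\eta N^2+|P_{j_*}|+(\rho c'-\rho^2|W|)N^2+\delta c'N,
\end{align*}
with $C$ independent of $\eta$. We always have $|P_{j_*}|\le N^2|K'\ominus\rho W|$. In the first alternative we even have $|P_{j_*}|=0$, since otherwise \eqref{eq-shell} would hold for $j_*$ and $s=0$. In both cases this contradicts $|D|\ge(\theta-2\eps)N^2$ when $\eta,\eps$ are small and $N$ is large.

The plan starts with the singletons $\{\lfloor t\rfloor\}$, where $t$ runs through the sequence given by Lemma~\ref{lem-sweep} for $E=D\cap\partial P$. Rounding changes the weights by a bounded amount. So, for large $L$, all the elements of $Y_\chi$ are $\chi$-records.

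Next, for $l=j-1,\dots,0$ in this order and for each weight $\chi$, we append the strip
\[
\Sigma=\{z\in\Z^2:\ \|z\|\le CN,\ |\chi(z)-\lfloor h_\chi(P_l)\rfloor|\le C\}.
\]
It has $O(N)$ points. Since $P_l$ is trimmed, at least $\eta N$ of them are integer parts of points of $D$ in the $\chi$-cap of $P_l$. Choose such a point in every strip. All the points preceding it are integer parts of points of $P_l$. As $\delta h_\chi(W)\le L/4$, the interval $(h_\chi(P_l)-\delta h_\chi(W),h_\chi(P_l)]$ consists of $\chi$-records. By \eqref{eq-drop}, these intervals are disjoint from each other and from $Y_\chi$.

The gain is therefore at least the left-hand side of \eqref{eq-shell}. So $x$ follows the plan with density $\eta/C$ and gain $c'N$. The plan has $O(N/L)$ terms. A singleton is described by its side, left or right, and by its increment from the previous singleton on that side. A strip is described by the increment of its level from the previous strip with the same weight. These increments, together with the initial values, have total size $O(N)$. Proposition~\ref{pro-plans} concludes, for $\eps$ small and $L$ large.
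\end{proof}

\section{Coincidence of upper and lower bounds}\label{sec-lower}

From now on $T$ is rigid. Every invariant probability measure on $\ol X$ can then be written
\begin{equation}\label{eq-decomp}
\nu=(1-\theta_0-\theta_\infty)\,\mu+\theta_0\,\nu_0+\theta_\infty\,\delta_\infty,
\end{equation}
where $\nu_0$ is an invariant probability measure on $X$ of zero entropy.

We shall condition $\mu$ on sets $F_N$ of measure at least $e^{-cN-o(N)}$ which force a droplet. Let $\Pi$ be an accumulation point of the conditional laws of $\CE_N$. It is carried by invariant measures. It gives no mass to an open set $\CO$ with $\limsup\frac1N\log\mu\{\CE_N\in\CO\}<-c$. In this way the sharp upper bounds will themselves give equidistribution outside the droplet.

\subsection{A droplet for slow returns}

\begin{proposition}\label{pro-lowcusp}
On the space of lattices of prime dimension $d\ge3$, let $0<\theta\le\theta_K$. For every neighborhood $\CO$ of $(1-\theta)\mu+\theta\delta_\infty$,
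\[
\liminf_{N\to\infty}\frac1N\log\mu\{\CE_N\in\CO\}\ge-(k!\,\theta/d)^{1/k}.
\]
\end{proposition}

\begin{proof}
Put $c=(k!\,\theta/d)^{1/k}$, so that $|c\Delta|=\theta$. Suppose that $t^0+c\Delta\subset K$, and let $F_N=\{x:\lambda(a_{Nt^0}x)\le e^{-cN/d}\}$. If instead $t^0-c\Delta\subset K$, impose the same condition on the dual lattice of $a_{Nt^0}x$. By \eqref{eq-siegel}, $\mu(F_N)\ge C^{-1}e^{-cN}$.

For $x\in F_N$, the point $a_{Nt}x$ tends to infinity uniformly for $t$ in compact subsets of the interior of the simplex. So $\theta_\infty\ge\theta$ holds $\Pi$-almost surely. Proposition~\ref{pro-cusp} gives $\theta_0+\theta_\infty\le\theta$ almost surely. By \eqref{eq-decomp}, $\Pi$ is the Dirac mass at $(1-\theta)\mu+\theta\delta_\infty$. Hence the conditional probability of $\{\CE_N\in\CO\}$ tends to $1$.
\end{proof}

\subsection{A droplet for fast returns}

To keep the orbit out of the cusp we use the non-divergence theorem of Kleinbock and Margulis \cite[Theorem 5.2]{KM98}, in the following form. Let $x$ be a lattice and let $\phi:\R^p\to\SL_d(\R)$ be a polynomial map. Assume that, for every non-zero primitive sublattice $V\subset x$, the supremum of the covolume of $\phi(\xi)V$ over the unit ball is at least $1$. Then
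\begin{equation}\label{eq-km}
|\{\xi\text{ in the unit ball}:\ \lambda(\phi(\xi)x)<\delta\}|\le C\delta^\alpha,
\end{equation}
where $C$ and $\alpha>0$ depend only on $d$, $p$ and the degree.

\begin{proposition}\label{pro-lowwulff}
Assume that $k=2$, and that $X$ is compact or is the space of lattices in $\R^3$. Let $\nu\ne\mu$ be an ergodic probability measure on $X$ and let $0<\theta<1$. For every neighborhood $\CO$ of $(1-\theta)\mu+\theta\nu$,
\[
\liminf_{N\to\infty}\frac1N\log\mu\{\CE_N\in\CO\}\ge-I_K(\theta).
\]
\end{proposition}

\begin{proof}
Let $Q$ be a minimizer for $I_K(\theta)$, and let $P$ be the polygon $\bigcap_\chi\{\chi\le h_\chi(Q)\}$. Then $M(P)=M(P\cap K)=I_K(\theta)$. As $I_K$ is strictly increasing, $|P\cap K|=\theta$.

Apply the mean ergodic theorem to the dilates of $P\cap K$ and of small discs in $P$. A diagonal argument gives points $y_N$ and a compact set $X_0$ with two properties. The empirical measure of $y_N$ over $N(P\cap K)$ tends to $\nu$; and every point of $NP$ is within $o(N)$ of some $z\in NP\cap\Z^2$ with $T^zy_N\in X_0$.

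Let $F_N=\CB_{NP}(1/N)\,y_N$. By the second property, $g\mapsto gy_N$ is injective on this box for large $N$. Lemma~\ref{lem-box} gives $\mu(F_N)=e^{-NI_K(\theta)+o(N)}$. By the first property, $\Pi$-almost every measure dominates $\theta\nu$. Proposition~\ref{pro-wulff} gives $\theta_0\le\theta$ almost surely. In view of \eqref{eq-decomp}, it only remains to prove that $\theta_\infty=0$ almost surely when $X$ is the space of lattices.

Put $b_{ij}=h_{\chi_{ij}}(P)$ and $b_{ii}=0$, so that $b_{il}\le b_{ij}+b_{jl}$. With $\mathbf e_{ij}$ the elementary matrices, taken in any fixed order, define
\[
h(\xi)=\prod_{i\ne j}\big(1+N^{-1}e^{-Nb_{ij}}\xi_{ij}\mathbf e_{ij}\big),\qquad\xi\in\R^6.
\]
Let $x\in\CB_{NP}(9/N)y_N$. On $NP$, the orbit of $x$ and its dual have no non-zero vector shorter than $e^{-o(N)}$. Let $t\in K$ be at distance at least $\gamma>0$ from $P$. For a non-zero $v\in x$, taking only one non-zero coordinate $\xi_{ij}=\pm1$, or $\xi=0$, gives
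\[
\sup_\xi\|a_{Nt}h(\xi)v\|\ge N^{-1}\max_je^{Nt_j'}|v_j|,\qquad t_j'=\max_i(t_i-b_{ij})\ge t_j.
\]
The triangle inequality for the $b_{ij}$ yields $t_j'-t_l'\le b_{jl}$. So $t'=t''+(\sigma,\sigma,\sigma)$, where $t''\in P$ and
\[
3\sigma=\sum_j(t_j'-t_j)\ge\max_{i,j}(t_i-t_j-b_{ij})\ge\gamma/C.
\]
The supremum is thus at least $N^{-1}e^{N\sigma}\lambda(a_{Nt''}x)\ge1$ for large $N$. Sublattices of rank two correspond to vectors of the dual lattice, for which the same argument applies with $-t$ and $-P$. Hence \eqref{eq-km} holds for $\phi=a_{Nt}h$.

For $\xi$ in the unit ball and large $N$ we have $h(\xi)^{-1}\CB_{NP}(1/N)\subset\CB_{NP}(9/N)$, and these two boxes have comparable volumes. Integrating \eqref{eq-km} over the larger box, we get
\[
\mu\big(\lambda(a_{Nt}x)<\delta\ \big|\ F_N\big)\le C\delta^\alpha.
\]
Average over the points $Nt\in NK\cap\Z^2$, let $N\to\infty$, and then $\gamma\to0$. This gives $\int\theta_\infty\,d\Pi\le\nu\{\lambda\le\delta\}+C\delta^\alpha$, which tends to $0$ with $\delta$.
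\end{proof}

\subsection{Proof of the theorem}

We first treat the frequency of visits $\CE_N(A)$. A non-invariant measure has a neighborhood which contains no $\CE_N(x)$ for large $N$. So, by compactness, Propositions~\ref{pro-cusp} and~\ref{pro-wulff} bound the probability of any closed set of measures in terms of its invariant members.

Let $0<f<\mu(A)$ and $\theta=1-f/\mu(A)$. The set $\{\nu:\nu(\mathring A)\le f\}$ is closed. By \eqref{eq-decomp} and $\mu(\partial A)=0$, its invariant members satisfy $\theta_0+\theta_\infty\ge\theta$. Conversely, if $\theta<\theta'\le\theta_K$, the open set $\{\nu:\nu(\ol A)<f\}$ contains $(1-\theta')\mu+\theta'\delta_\infty$. Propositions~\ref{pro-cusp} and~\ref{pro-lowcusp} therefore give, for $\theta<\theta_K$,
\begin{equation}\label{eq-slow}
\lim_{N\to\infty}\frac1N\log\mu\{\CE_N(A)\le f\}=-(k!\,\theta/d)^{1/k}.
\end{equation}

Now let $k=2$ and $\mu(A)<f<\max(A)$. Define $\theta$ by $f=(1-\theta)\mu(A)+\theta\max(A)$. An invariant member of the closed set $\{\nu:\nu(\ol A)\ge f\}$ satisfies
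\[
f\le(1-\theta_0)\mu(A)+\theta_0\max(A),
\]
that is, $\theta_0\ge\theta$. Conversely, let $\theta<\theta'<1$. Since $\max(\mathring A)=\max(A)$, there is an ergodic $\nu\ne\mu$ such that $(1-\theta')\mu+\theta'\nu$ gives mass greater than $f$ to $\mathring A$, which is an open condition. Propositions~\ref{pro-wulff} and~\ref{pro-lowwulff} and the continuity of $I_K$ give
\begin{equation}\label{eq-fast}
\lim_{N\to\infty}\frac1N\log\mu\{\CE_N(A)\ge f\}=-I_K(\theta).
\end{equation}
If $f>\max(A)$, the closed set above has no invariant member, so the event is empty for large $N$.

To pass to return times, put $N=(nu)^{1/k}$. The first $\lfloor nu\rfloor$ points of $\Z^k$ differ from $NK\cap\Z^k$ by $o(n)$ points. So for every $\eps>0$ and all large $n$,
\[
\{\CE_N(A)\le1/u-\eps\}\subset\{r_A^n\ge nu\}\subset\{\CE_N(A)\le1/u+\eps\},
\]
and similarly for $\{r_A^n\le nu\}$. The limits \eqref{eq-slow} and \eqref{eq-fast} are continuous in $f$. Taking $f=1/u$ and multiplying by $u^{1/k}$, we obtain both statements of the theorem. \qed

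\begin{proof}[Proof of Proposition~\ref{pro-compact}]
When $X$ is compact, the proof of \eqref{eq-fast} applies to $A$ and also to its complement, for which $\max(X\setminus A)=1-\min(A)$. This gives both tails of $\CE_N(A)$, and we pass to return times as above.
\end{proof}

\begin{proof}[Proof of Example~\ref{ex-boxes}]
The proportion $\pi_R$ is the frequency of visits to $A$ over the window $(\log R)K_1$, where $K_1=-d\Delta=\{t_i\ge-1\}$. Thus $\theta_K=1$ and $N^k=(d\log R)^kd/k!$. The first formula is \eqref{eq-slow}.

Let $d=3$. Then $\max(A)=1$, $|K_1|=27/2$ and $M(K_1)=18$. By \eqref{eq-fast} and scaling, the exponent is the least value of $M(Q)$ over convex $Q\subset K_1$ of area $27\theta/2$. For $\rho\le3/2$ we have $K_1\ominus\rho W=(1-2\rho/3)K_1$. So the largest hexagon in $K_1$ has half its area, and for $\theta\le1/2$ the exponent is $2\sqrt{3\cdot27\theta/2}=9\sqrt{2\theta}$. The body $Q=(K_1\ominus\rho W)+\rho W$ has $M(Q)=18-6\rho$ and $|Q|=27/2-3\rho^2$. Eliminating $\rho$ and using Lemma~\ref{lem-profile}(iii) gives the formula for $\theta\ge1/2$.
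\end{proof}

\end{document}
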